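# Anisotropic nonlocal means attains the exact minimax constant on the Horizon class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maleki, Narayan and Baraniuk bounded the risk of an anisotropic nonlocal means (ANLM) estimator on Horizon images with edge smoothness 2 by $O(\sigma^{4/3}|\log\sigma|^{4/3})$. Other estimators are known to be minimax up to a constant factor. We remove both the logarithm and the constant factor. A single ANLM estimator has risk $(1+o(1))$ times the minimax risk, for every smoothness $\alpha\ge1$ and every Hölder constant, without knowing either. We also prove that the minimax risk has an exact asymptotic constant, and that no estimator that outputs a binary image attains it.

## 1. Setting and results

We observe $dY=f\,dx\,dy+\sigma\,dW$ on $[0,1]^2$, where $dW$ is Gaussian white noise and $\sigma$ is known. We abbreviate this to $Y=f+\sigma W$. The norm $\|\cdot\|$ is the $L^2$ norm.

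For $\alpha\ge1$ put $k=\lceil\alpha\rceil-1$ and $\beta=\alpha-k\in(0,1]$, and define
$$[h]_\alpha=\sup_{x\ne x'}\frac{|h^{(k)}(x)-h^{(k)}(x')|}{|x-x'|^\beta},\qquad f_h(x,y)=\mathbf 1\{y<h(x)\}.$$
The Horizon class is
$$\mathcal H^\alpha(C)=\{f_h:\ h:[0,1]\to[0,1],\ [h]_\alpha\le C,\ [h]_1\le1\}.$$
Thus the edge stays in the image, and $\alpha=2$ means $|h''|\le C$ a.e., as in the proofs of [1]. For $\alpha=1$ we assume without loss that $C\le1$. Write
$$R_\sigma(\hat f)=\sup_{f\in\mathcal H^\alpha(C)}\mathbb E\|\hat f-f\|^2,\qquad R^*_\sigma=\inf_{\hat f}R_\sigma(\hat f),\qquad \psi_\sigma=C^{\frac1{\alpha+1}}\sigma^{\frac{2\alpha}{\alpha+1}}.$$
Estimators may be randomized. By Jensen's inequality, averaging out the randomization never increases the risk.

### Previous results

*Nonlocal means.* The method is due to Buades, Coll and Morel [2]. With isotropic patches its guarantees near edges are of order $\sigma$, up to logarithms [3,4]. The main theorem of [1] gives $O(\sigma^{4/3}|\log\sigma|^{4/3})$ for discrete-angle ANLM when $\alpha=2$. To my knowledge this is the best previous bound for a nonlocal means estimator.

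*Arbitrary estimators.* The minimax rate $\sigma^{2\alpha/(\alpha+1)}$ goes back, in sampled versions of the model, to Korostelev and Tsybakov [5]; see also [6,7]. It is attained, up to a constant factor, by estimators that output a set. Adaptation to $\alpha$ at the level of rates belongs to model selection theory [8], and we claim no novelty for that alone. Wedgelets [9] (for $\alpha\le2$), bandlets [10] and Bayesian procedures [11] adapt up to logarithms.

*Exact constants.* These are known for ellipsoids under $L^2$ loss [12], and for some boundary problems under Hausdorff loss, for example [13]. I know of no such result for the Horizon class under $L^2$ loss, even when $\alpha$ and $C$ are known.

### New results

For $L\ge1$ let
$$U_L=\{u:[0,L]\to\mathbb R:\ [u]_\alpha\le1,\ \|u\|_\infty\le L^{4\alpha}\}.$$
For a finitely supported prior $\pi$ on $U_L$, let $B(\pi)$ be the Bayes risk for estimating $f_u$ from $f_u+W$ on $[0,L]\times\mathbb R$ under squared $L^2$ loss. Put
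$$\rho(L)=L^{-1}\sup_\pi B(\pi).$$

**Theorem 1 (exact constant).** The limit $\kappa_\alpha=\lim_{L\to\infty}\rho(L)$ exists in $(0,\infty)$, and $|\rho(L)-\kappa_\alpha|=O(L^{-\beta/8})$. As $\sigma\to0$,
$$R^*_\sigma=(\kappa_\alpha+o(1))\,C^{\frac1{\alpha+1}}\sigma^{\frac{2\alpha}{\alpha+1}}.$$

**Theorem 2 (ANLM attains it adaptively).** The estimator $\hat f$ of Section 2 does not depend on $\alpha$ or $C$. For every class $\mathcal H^\alpha(C)$,
$$R_\sigma(\hat f)\le\Big(1+O\big(|\log\sigma|^{-\frac{\beta}{56(\alpha+1)}}\big)\Big)R^*_\sigma .$$

For $\alpha=2$, the bound of [1] is therefore replaced by $(\kappa_2+o(1))C^{1/3}\sigma^{4/3}$, and no estimator has a smaller constant.

**Theorem 3 (set estimators are strictly worse).** There is $\gamma=\gamma(\alpha,C)>0$ such that, for all small $\sigma$, every $\{0,1\}$-valued estimator $\tilde f$ satisfies $R_\sigma(\tilde f)\ge(1+\gamma)R_\sigma(\hat f)$.

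**Scope.** As in [1], our estimator averages noisy pixels with 0/1 weights. The weights come from thresholding the Euclidean distance between anisotropic patches, with the target pixel left out. It differs from discrete-angle ANLM in two main respects: the patches are placed along a pilot estimate of the edge, and the threshold is far below the noise floor. We make no claim about the tuning used in [1]. The results are asymptotic, our tuning is not meant for practical image sizes, and we have no closed form for $\kappa_\alpha$.

**Idea and credit.** The edge is covered by many thin patches. Each poses a denoising problem of slowly growing dimension. With a small threshold, nonlocal means learns the Bayes rule for the empirical distribution of these patches. Conversely, any prior on one patch can be glued into a prior on the whole class with almost no loss of Bayes risk per unit length.

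The first step is Robbins's compound decision principle [14]. Its use in denoising is familiar from [15], and from the consistency theorem for stationary images in [2]. Orienting patches by a pilot is proposed, without a risk analysis, in [1]. We also use sample cloning [16] and penalized least squares [8].

## 2. The estimator

Let $n=\lfloor(\log(1/\sigma))^{1/7}\rfloor$, and assume $n\ge4$.

For data $Y=f+sW$ we write $\|Y-g\|^2$ for the least squares criterion. Only its differences are used. These are observable:
$$\|Y-g\|^2-\|Y-g'\|^2:=\int(g^2-g'^2)-2Y(g-g')=\|f-g\|^2-\|f-g'\|^2-2sW(g-g').\tag{1}$$

**Step 0: padding and splitting.** Extend the data to $[0,1]\times\mathbb R$, using signal 1 below the square, signal 0 above it, and simulated noise. The extended signal is still $f_h$.

Given $t_i>0$ with $\sum t_i=1$, one can turn $Y$ into independent observations of $f$ with noise variances $\sigma^2/t_i$. To do so, take an orthogonal matrix $O$ with first column $(\sqrt{t_i})$ and simulated independent white noises $W_l$, and form $Y+\sigma t_i^{-1/2}\sum_{l\ge2}O_{il}W_l$. In this way produce $Y_0,Y_1,Y_2$ with respective variances
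$$n\sigma^2,\qquad \sigma_1^2=\frac{\sigma^2}{1-2/n},\qquad n\sigma^2 .$$

Steps 1–3 depend on a degree $\nu\in\{0,\dots,n\}$ and a dyadic length $\ell\in[\sigma,1]$.

**Step 1: pilot.** Put $s^2=n\sigma^2$. On a dyadic interval $I$ with left endpoint $x_I$, write each polynomial of degree at most $\nu$ as
$$q(x)=\frac{s^2}{|I|}\sum_{i=0}^\nu z_i(q)\Big(\frac{x-x_I}{|I|}\Big)^i .$$
Let $\mathcal P_I$ consist of the polynomials whose coordinates $z_i$ are integers of modulus at most $s^{-3}$. Define the metric
$$\Delta_I(q,q')=2\sum_i\log(1+|z_i(q)-z_i(q')|).$$
Proceeding from coarse to fine, let $p_I$ minimize
$$\|Y_0-f_q\|^2_{I\times\mathbb R}+8s^2\Delta_I(q,p_{I'})$$
over $q\in\mathcal P_I$. Here $I'$ is the parent of $I$, and $p_{I'}=0$ when $I=[0,1]$.

**Step 2: patches.** Let $I_1,\dots,I_m$ be the dyadic intervals of length $\ell=1/m$, and let $H=n^2\sigma^2/\ell$. Patch $j$ is
$$\{(x,y):x\in I_j,\ |y-p_{I_j}(x)|\le H\}.$$
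The area-preserving map $(x,y)\mapsto(x-x_{I_j},\,y-p_{I_j}(x))$ identifies it with $\Omega=[0,\ell]\times[-H,H]$. Divide $\Omega$ into an $n^3\times n^3$ grid of pixels, each of area $a=2\sigma^2/n^4$. Let $X_{jc}$ be the average of $Y_1$ over pixel $c$ of patch $j$.

**Step 3: nonlocal means.** On pixel $c$ of patch $j$ the estimate is
$$\hat\theta_{jc}=\frac{\sum_{i=1}^m w^c_{ij}X_{ic}}{\sum_{i=1}^m w^c_{ij}},\qquad w^c_{ij}=\mathbf 1\Big\{\sum_{c'\ne c}(X_{ic'}-X_{jc'})^2\le r^2\Big\},\tag{2}$$
with $r=1/n$. The denominator is positive because $w_{jj}^c=1$. On the part of the square above the patches, use the average of $Y_1$ over that part. Do the same below the patches. Restricting to the square defines $\hat f_{\nu,\ell}$.

**Step 4: selection.** Let $\hat f$ be the candidate $\hat f_{\nu,\ell}$ that minimizes $\|Y_2-\hat f_{\nu,\ell}\|^2$.

The proof uses only the degree $\nu=k$. In particular, parallelogram patches suffice for $\alpha\le2$.

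## 3. Tools

Throughout, $K$ denotes a constant depending only on $(\alpha,C)$, which may change from line to line. "Large" and "small" also depend only on $(\alpha,C)$.

**Taylor bounds.** Suppose $[u]_\alpha\le A$ on an interval of length $l$. Subtracting the Taylor polynomial and using the equivalence of norms on polynomials of degree at most $k$ gives
$$l^i\|u^{(i)}\|_\infty\le K(l^{-1}\|u\|_1+Al^\alpha)\quad(0\le i\le k),\qquad l\,[u]_1\le K(\|u\|_\infty+Al^\alpha).\tag{3}$$
Note also that $\|f_u-f_{u'}\|^2=\|u-u'\|_1$.

**Scaling.** Take $\delta$ as the horizontal unit and $A\delta^\alpha$ as the vertical unit. This divides $[u]_\alpha$ by $A$. It divides both the noise variance and the loss by the unit of area $A\delta^{\alpha+1}$.

**Lemma 4 (selection).** Let $Y=f+sW$, with $W$ independent of $(f,g_1,\dots,g_N)$. If $\hat g$ minimizes $\|Y-g_i\|^2$, then
$$(\mathbb E\|\hat g-f\|^2)^{1/2}\le(\mathbb E\min_i\|g_i-f\|^2)^{1/2}+2s\sqrt{2\log N+2}.$$

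*Proof.* Let $g_*$ be a candidate closest to $f$. Let $\xi$ be the largest positive part of $W(g_i-g_*)/\|g_i-g_*\|$, with $0/0=0$. Then $\mathbb P(\xi^2>t)\le Ne^{-t/2}$, so $\mathbb E\xi^2\le2\log N+2$. By (1),
$$\|\hat g-f\|^2-\|g_*-f\|^2\le2s\xi\,(\|\hat g-f\|+\|g_*-f\|).$$
Hence $\|\hat g-f\|\le\|g_*-f\|+2s\xi$. Apply Minkowski's inequality. ∎

Write $\operatorname{mmse}(T\mid V)=\mathbb E\|T-\mathbb E[T\mid V]\|^2$.

**Lemma 5 (discarding weak data).** Let $\omega$ take finitely many values, and let $T=T_\omega$ lie in a Hilbert space. Let $Y'=b_\omega+sW$, with $W$ independent of $(\omega,V)$. If $\|b_\omega-b_{\omega'}\|^2\le A$ for all $\omega,\omega'$, then
$$\operatorname{mmse}(T\mid V,Y')\ge e^{-A/(4s^2)}\operatorname{mmse}(T\mid V).$$

*Proof.* Conditioning on $V$ only changes the prior $\pi$ of $\omega$, so we may take $V$ trivial. Let $\varphi_\omega$ be the densities of $Y'$ with respect to a common measure, and let $\varphi=\sum\pi_\omega\varphi_\omega$. Then
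$$\operatorname{mmse}(T\mid Y')=\frac12\sum_{\omega,\omega'}\pi_\omega\pi_{\omega'}\|T_\omega-T_{\omega'}\|^2\int\frac{\varphi_\omega\varphi_{\omega'}}{\varphi}.$$
By Cauchy–Schwarz, the integral is at least
$$\Big(\int\sqrt{\varphi_\omega\varphi_{\omega'}}\Big)^2=e^{-\|b_\omega-b_{\omega'}\|^2/(4s^2)}.$$
With the integrals replaced by 1, the expression is the prior variance of $T$. ∎

## 4. The pilot loses no logarithm

**Lemma 6.** Run Step 1 with $\nu=k$ on data $f_h+sW$, where $f_h\in\mathcal H^\alpha(C)$ and $s$ is small. For every dyadic interval $I$,
$$\mathbb E\sup_I|h-p_I|^2\le K\big(|I|^\alpha+s^2/|I|\big)^2 .$$

*Proof.* Put
$$b_I=1+|I|^{\alpha+1}/s^2,\qquad e_I=|I|s^{-2}\sup_I|h-p_I|.$$
For $I=[0,1]$, put $e_{I'}=\|h\|_\infty/s^2\le b_I$.

Let $q_*$ be obtained by rounding the coordinates of the Taylor polynomial of $h$ at $x_I$. By (3) on $[0,1]$, these coordinates are $O(s^{-2})$, so $q_*\in\mathcal P_I$. Also $|I|\sup_I|h-q_*|\le Ks^2b_I$.

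Work on $I\times\mathbb R$. Let $\xi_q$ be the positive part of $W(f_q-f_{q_*})/\|f_q-f_{q_*}\|$, and set
$$\zeta=\max_{q\in\mathcal P_I}\big(\xi_q^2/2-\Delta_I(q,q_*)\big)\ge0 .$$
Since $q_*$ is deterministic and $\sum_{z\in\mathbb Z}(1+|z|)^{-2}\le3$, a union bound gives $\mathbb P(\zeta>t)\le3^{k+1}e^{-t}$.

Let $\hat d=\|f_{p_I}-f_h\|$ and $d_*=\|f_{q_*}-f_h\|$. By (1) and the definition of $p_I$,
$$\hat d^2+8s^2\Delta_I(p_I,p_{I'})\le d_*^2+8s^2\Delta_I(q_*,p_{I'})+2s\xi_{p_I}(\hat d+d_*).$$
The last term is at most $(\hat d^2+d_*^2)/2+4s^2\xi_{p_I}^2$. By the triangle inequality for $\Delta_I$,
$$\xi_{p_I}^2/2\le\zeta+\Delta_I(p_I,p_{I'})+\Delta_I(q_*,p_{I'}).$$
Therefore
$$\hat d^2\le3d_*^2+32s^2\Delta_I(q_*,p_{I'})+16s^2\zeta .$$
This holds pathwise, so the dependence of $p_{I'}$ on the data is harmless.

We have $d_*^2\le Ks^2b_I$, and (3) gives $e_I\le K(\hat d^2/s^2+b_I)$. By equivalence of norms, the coordinates of $q_*-p_{I'}$ have modulus at most $K(b_I+e_{I'})$. Hence
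$$e_I\le K\big(b_I+\zeta+\log(1+e_{I'})\big)\le K'(b_I+\zeta)+2^{-\alpha-2}e_{I'}$$
for another constant $K'$.

Let $M_I=(\mathbb Ee_I^2)^{1/2}/b_I$. At the root, $M_I\le K$. Elsewhere $b_{I'}\le2^{\alpha+1}b_I$, so $M_I\le K+M_{I'}/2$. Thus $M_I$ is uniformly bounded. ∎

Apply the lemma to $Y$ itself, with $s=\sigma$ and $|I|\asymp\sigma^{2/(\alpha+1)}$. This gives an estimator $\tilde h$ such that, uniformly over the class,
$$\sup_x\mathbb E|\tilde h(x)-h(x)|^2\le K\psi_\sigma^2.\qquad\text{In particular, } R^*_\sigma\le K\psi_\sigma .\tag{4}$$

## 5. Nonlocal means matches every patch rule

The next lemma requires no similarity or stationarity of the patches.

**Lemma 7.** Let $X_j=\theta_j+vZ_j$ for $1\le j\le m$. Here $\theta_j\in[0,1]^D$ are deterministic and $Z_j$ are independent standard Gaussian vectors. Fix a coordinate $c$, and let $V_j$ be $X_j$ with that coordinate deleted. Define $\hat\theta_{jc}$ by (2), with any $r>0$. For $t>0$ put
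$$\eta=\frac1m\Big(1+\frac{(1+2vt)\sqrt D}{r}\Big)^D+2De^{-t^2/2}.$$
Then, for every measurable $g$,
$$\sum_j\mathbb E(\hat\theta_{jc}-\theta_{jc})^2\le\sum_j\mathbb E(g(V_j)-\theta_{jc})^2+m\Big(v^2\eta+\frac{2r\sqrt D}{v^2}+20\sqrt\eta\Big).$$

*Proof.* Let $\varphi_j$ be the density of $V_j$, and let $\mu$ be the measure with density $\sum_j\varphi_j$. The sum on the right is minimized by
$$g_*=\frac{\sum_j\theta_{jc}\varphi_j}{\sum_j\varphi_j}\in[0,1],$$
so it suffices to treat $g=g_*$. Each partial derivative of $g_*$ is $v^{-2}$ times a covariance of two $[0,1]$-valued variables. Hence $g_*$ is Lipschitz with constant $\sqrt D/v^2$.

*Covering.* Let $N_j=\sum_iw^c_{ij}$, and let $\mu_x$ be the $\mu$-measure of the closed ball of radius $r$ about $x$. Partition $[-vt,1+vt]^{D-1}$ into at most $(1+(1+2vt)\sqrt D/r)^D$ cubes of diameter at most $r$. The complement has $\mu$-measure at most $2mDe^{-t^2/2}$. For each cube $Q$,
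$$\sum_{j:V_j\in Q}N_j^{-1}\le1,\qquad \int_Q\mu_x^{-1}\,\mu(dx)\le1 .$$
Consequently
$$\sum_j\mathbb E N_j^{-1}\le m\eta,\qquad\int\min(1,\mu_x^{-1})\,\mu(dx)\le m\eta.\tag{5}$$

*Noise.* Put $\bar\theta_j=N_j^{-1}\sum_iw^c_{ij}\theta_{ic}$. The variables $Z_{ic}$ are independent of all the $V_j$, so
$$\mathbb E(\hat\theta_{jc}-\theta_{jc})^2=\mathbb E(\bar\theta_j-\theta_{jc})^2+v^2\,\mathbb EN_j^{-1}.$$
By (5), the last terms sum to at most $mv^2\eta$.

*Signal.* Put $S_j=\sum_iw_{ij}^c(\theta_{ic}-g_*(V_i))$. Since $\bar\theta_j$, $g_*(V_j)$ and $\theta_{jc}$ lie in $[0,1]$,
$$(\bar\theta_j-\theta_{jc})^2-(g_*(V_j)-\theta_{jc})^2\le2|\bar\theta_j-g_*(V_j)|\le\frac{2r\sqrt D}{v^2}+\frac{2|S_j|}{N_j}.$$
It remains to show that $\sum_j\mathbb E(|S_j|/N_j)\le10m\sqrt\eta$. For fixed $x$ define
$$N(x)=\sum_i\mathbf 1\{|V_i-x|\le r\},\qquad S(x)=\sum_i\mathbf 1\{|V_i-x|\le r\}(\theta_{ic}-g_*(V_i)).$$
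Then $\mathbb EN(x)=\mu_x$, and $\mathbb ES(x)=0$ by the definition of $g_*$. By independence, both variances are at most $\mu_x$.

Given $V_j=x$, the pair $(N_j,S_j)$ has the law obtained from $(N(x),S(x))$ by moving $V_j$ to $x$. This move does not decrease $N(x)$, and it changes $S(x)$ by at most 2. Also $|S_j|\le N_j$ always. For $\mu_x\ge1$, Chebyshev's inequality therefore gives
$$\mathbb E\Big[\frac{|S_j|}{N_j}\,\Big|\,V_j=x\Big]\le\mathbb P\Big(N(x)<\frac{\mu_x}2\Big)+\frac{2(\sqrt{\mu_x}+2)}{\mu_x}\le\frac{10}{\sqrt{\mu_x}}.$$
So for every $x$ this conditional expectation is at most $10\min(1,\mu_x^{-1})^{1/2}$. Integrate against $\varphi_j$, sum over $j$, and apply Cauchy–Schwarz and (5). ∎

## 6. The upper bound

In this section $n$ is a free parameter of Steps 0–3.

**Proposition 8.** Let $n$ be large, let $\sigma\le e^{-n^7}$, and let $\ell$ be the dyadic length with
$$2^{-\alpha-1}n\sigma^2<\ell^{\alpha+1}\le n\sigma^2.\tag{6}$$
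Put $L=(C\ell^{\alpha+1}/\sigma_1^2)^{1/(\alpha+1)}\asymp n^{1/(\alpha+1)}$. Then
$$R_\sigma(\hat f_{k,\ell})\le\psi_\sigma\big((1+K/n)\rho(L)+K/L\big).$$

*Proof.* Fix $f_h$ in the class and condition on $Y_0$. Let $u_j$ be $h-p_{I_j}$, translated to $[0,\ell]$. Since $\deg p_{I_j}\le k$, we have $[u_j]_\alpha\le C$. Call $j$ *good* if $\|u_j\|_\infty\le H$, and *bad* otherwise.

Let $F_j=f_{u_j}|_\Omega$. Let $\Pi$ be the orthogonal projection onto functions constant on pixels, and let $\theta_j$ be the vector of pixel values of $\Pi F_j$. The loss on patch $j$ is at most
$$\|F_j-\Pi F_j\|^2+a\sum_c(\hat\theta_{jc}-\theta_{jc})^2.$$

*(a) Pixelation.* By (6), $\ell^\alpha\le H$. For good $j$, (3) then gives $[u_j]_1\le KH/\ell$. The graph of $u_j$ thus meets at most $K$ pixels in each column, and
$$\|F_j-\Pi F_j\|^2\le Kn^3a\le K\sigma^2/n.\tag{7}$$

*(b) Replacing nonlocal means by a patch rule.* The patches have disjoint interiors, and $Y_1$ is independent of $Y_0$. So Lemma 7 applies with
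$$D=n^6,\qquad r=1/n,\qquad t=n,\qquad v^2=\sigma_1^2/a\in[n^4/2,n^4].$$
Since $1/m=\ell\le(ne^{-2n^7})^{1/(\alpha+1)}$, for large $n$ we have
$$\eta\le(3n^7)^{n^6}(ne^{-2n^7})^{1/(\alpha+1)}+2n^6e^{-n^2/2}\le e^{-n}.$$
The error term in Lemma 7 is therefore at most $Km/n^2$. Write $V_j^c$ for $X_j$ without coordinate $c$. As $aD=2n^2\sigma^2$, for any rules $g_c$ we obtain
$$a\sum_{j,c}\mathbb E(\hat\theta_{jc}-\theta_{jc})^2\le a\sum_{j,c}\mathbb E(g_c(V_j^c)-\theta_{jc})^2+Km\sigma^2.\tag{8}$$

*(c) Choosing the rule.* If there are no good indices, take $g_c=0$. Otherwise let $J$ be uniform on the good indices, and consider the experiment $Y'=F_J+\sigma_1W$ on $\Omega$. Let $V^c$ be its pixel averages other than the $c$-th. Take $g_c(V^c)=\mathbb E[\theta_{Jc}\mid V^c]\in[0,1]$.

The data $Y'$ split orthogonally into $V^c$ and a remainder with signal $\theta_{Jc}\mathbf 1_c+(F_J-\Pi F_J)$. By (7), these signals form a set of squared diameter at most $K\sigma^2/n$. Lemma 5 gives
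$$a\sum_c\operatorname{mmse}(\theta_{Jc}\mid V^c)\le e^{K/n}\operatorname{mmse}(\Pi F_J\mid Y')\le e^{K/n}\operatorname{mmse}(F_J\mid Y').$$

Rescale with horizontal unit $\delta=\ell/L$ and vertical unit $C\delta^\alpha$. The unit of area is $\sigma_1^2$, so the noise variance becomes 1. Each good $u_j$ becomes a function with seminorm at most 1 and supremum norm at most
$$H\delta/\sigma_1^2\le n^2/L\le KL^{2\alpha+1}\le L^{4\alpha}.$$
It therefore lies in $U_L$. Outside $\Omega$ all good $f_{u_j}$ agree, so $\operatorname{mmse}(F_J\mid Y')\le\sigma_1^2L\rho(L)$. The good indices thus contribute at most $me^{K/n}\sigma_1^2L\rho(L)$ to the sum on the right of (8).

*(d) Bad patches and the exterior.* On each of the two exterior regions, the estimate is the best constant approximation to $f_h$ plus noise of integrated variance at most $\sigma_1^2$. Compare these constants with 0 and 1. The expected exterior loss is then at most $2\sigma_1^2+\sum_{j\text{ bad}}\ell\|u_j\|_\infty$.

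A bad patch also contributes at most $2\ell H$ to the pixelation error, and at most $2\ell H$ to the sum on the right of (8). Its total contribution is at most
$$5\ell\|u_j\|_\infty\le5\ell\|u_j\|_\infty^2/H.$$
By Lemma 6 and (6), the expectation of the right side over $Y_0$ is at most $K\ell(n\sigma^2/\ell)^2/H=K\sigma^2$.

Adding all the terms gives
$$R_\sigma(\hat f_{k,\ell})\le m\sigma_1^2L\,\big(e^{K/n}\rho(L)+K/L\big).$$
Finally, $m\sigma_1^2L=\psi_{\sigma_1}\le(1+K/n)\psi_\sigma$. ∎

## 7. The matching lower bound

Let $B^*_\sigma\le R^*_\sigma$ be the supremum of the Bayes risks of finitely supported priors on $\mathcal H^\alpha(C)$.

**Proposition 9.** Let $L$ be large, $\varepsilon=L^{-\beta/8}$, and $\sigma\le e^{-L}$. Then
$$B^*_\sigma\ge\psi_\sigma\big((1-K\varepsilon)\rho(L)-K\varepsilon\big).$$

*Proof.* Choose a finitely supported prior $\pi$ on $U_L$ with $B(\pi)\ge L\rho(L)-1$.

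*Step 1: localize the prior.* Let $\Gamma$ consist of $L$ and the multiples of $\sqrt L$ in $[0,L]$. Give $u\in U_L$ the label
$$\big(\lfloor Lu^{(i)}(x)\rfloor\big)_{x\in\Gamma,\ 0\le i\le k}.$$
By (3), $|u^{(i)}|\le KL^{4\alpha}$. So the number $N$ of labels satisfies $\log N\le K\sqrt L\log L$. For each label $\lambda$ of positive probability, let $\pi_\lambda$ be the conditional prior. Let $B_\varepsilon$ denote Bayes risk at noise variance $1/(1-\varepsilon)$.

Split a unit-variance observation into independent copies with variances $1/(1-\varepsilon)$ and $1/\varepsilon$. Compute the Bayes estimators for all the $\pi_\lambda$ from the first copy, and select one using the second. Lemma 4 gives
$$\sqrt{B(\pi)}\le\max_\lambda\sqrt{B_\varepsilon(\pi_\lambda)}+2\sqrt{(2\log N+2)/\varepsilon}.$$
Let $\pi_0$ attain the maximum. Using $(x+y)^2\le x^2/(1-\varepsilon)+y^2/\varepsilon$ and $\varepsilon^{-3}\le L^{3/8}$, we get
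$$B_\varepsilon(\pi_0)\ge(1-\varepsilon)B(\pi)-K\varepsilon^{-2}\sqrt L\log L\ge L\big((1-\varepsilon)\rho(L)-K\varepsilon\big).\tag{9}$$

Fix $u_*$ in the support of $\pi_0$. For any $u$ in that support, $d=u-u_*$ has $[d]_\alpha\le2$, and $|d^{(i)}|\le1/L$ on $\Gamma$ for $i\le k$. Hence
$$\|d^{(k)}\|_\infty\le3L^{\beta/2},\qquad\|d^{(i)}\|_\infty\le KL^{\alpha-i}\quad(i\le k).\tag{10}$$

*Step 2: periodize $u_*$.* Put $G=L^{3/4}$ and $P=L+G$. Call $J_j=[jP,jP+L]$, $j\in\mathbb Z$, the *blocks*, and call the gaps between them the *corridors*. Define $\tau:\mathbb R\to[0,L]$ on $J_j$ by
$$\tau(x)=x-jP\quad(j\text{ even}),\qquad \tau(x)=jP+L-x\quad(j\text{ odd}).$$
Extend it continuously by a constant on each corridor. Then $\tau$ is 1-Lipschitz and $2P$-periodic.

Let $\Phi$ be the mean-zero $2P$-periodic function whose $k$-th derivative is $u_*^{(k)}\circ\tau$ minus its mean. Then $[\Phi]_\alpha\le1$, and $\|\Phi^{(i)}\|_\infty\le KL^{\alpha-i}$ for $i\le k$. The derivative $\Phi^{(k)}$ is constant on each corridor. Comparing $k$-th derivatives shows that
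$$\Phi=(-1)^{jk}u_*\circ\tau+q_j\quad\text{on }J_j,$$
where $q_j$ is a deterministic polynomial of degree at most $k$.

*Step 3: insert independent copies.* Draw $u_j$ independently from $\pi_0$. On $J_j$ put $d_j=(-1)^{jk}(u_j-u_*)\circ\tau$.

Beyond each end of $J_j$, extend $d_j$ by its degree-$k$ Taylor polynomial at that end, multiplied by a fixed smooth cutoff. The cutoff equals 1 near the end and vanishes at distance 1 or more. The extended function is $C^k$. Because $0,L\in\Gamma$, its derivatives of orders $0,\dots,k+1$ are bounded by $K/L$ outside $J_j$. The functions $d_j$ have disjoint supports.

Let $F=\Phi+\sum_jd_j$. Then
$$F=(-1)^{jk}u_j\circ\tau+q_j\quad\text{on }J_j.\tag{11}$$
We claim that $[F]_\alpha\le1+\varepsilon$. Let $x<x'$.

- If $x'-x\ge G$, then by (10),
$$|F^{(k)}(x)-F^{(k)}(x')|\le|x-x'|^\beta+6L^{\beta/2}\le(1+6L^{-\beta/4})|x-x'|^\beta.$$
- If $x'-x<G$, then $[x,x']$ is covered by one block and one corridor. The $\beta$-Hölder constant of $F^{(k)}$ is at most 1 on the block, by (11), and at most $K/L$ on the corridor. So the increment is at most $(1+K/L)|x-x'|^\beta$.

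This proves the claim for large $L$. Moreover, $\|F^{(i)}\|_\infty\le KL^{\alpha-i}$ for $i\le k$.

*Step 4: embed in the class.* Put $C'=C/(1+\varepsilon)$, define $\delta$ by $C'\delta^{\alpha+1}=(1-\varepsilon)\sigma^2$, and set
$$h(x)=\tfrac12+C'\delta^\alpha F(x/\delta),\qquad x\in[0,1].$$
Then $[h]_\alpha\le C$ and $\|h-\frac12\|_\infty\le K(L\delta)^\alpha$. If $\alpha>1$, then $[h]_1\le K(L\delta)^{\alpha-1}$. If $\alpha=1$, then $[h]_1\le C\le1$. Since $\sigma\le e^{-L}$, the number $L\delta$ is small. We have therefore constructed a finitely supported prior on $\mathcal H^\alpha(C)$.

After rescaling, we observe $f_F$ over $[0,1/\delta]$ at noise variance $1/(1-\varepsilon)$, and the unit of loss is $(1-\varepsilon)\sigma^2$. The number of complete blocks is at least
$$\lfloor1/(P\delta)\rfloor\ge(1-2\varepsilon)/(L\delta).$$

Consider estimating $f_F$ over one such block $J_j$. If only the data over $J_j$ are used, the Bayes risk is $B_\varepsilon(\pi_0)$. Indeed, by (11), the experiment differs from that of Step 1 only by a known area-preserving shear, a translation, and possibly reflections. A vertical reflection is combined with $f\mapsto1-f$.

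By independence of the $u_j$, the only other relevant data lie over the two adjacent unit intervals. There the possible signals have squared diameter at most $K/L$. By Lemma 5, the block contributes at least $e^{-K/L}B_\varepsilon(\pi_0)$. Summing over blocks,
$$B^*_\sigma\ge(1-K\varepsilon)\,\frac{\sigma^2}{\delta}\,\frac{B_\varepsilon(\pi_0)}L .$$
Since $\delta^{\alpha+1}=(1-\varepsilon^2)\sigma^2/C$, we have $\sigma^2/\delta\ge\psi_\sigma$. Now apply (9). ∎

## 8. Proofs of the theorems

**Bounds on $\rho$.** Proposition 9 and (4) show that $\rho(L)\le K$ for large $L$.

For a lower bound, fix a nonzero smooth bump $\phi$ supported in $(0,1)$, with derivatives of orders $0,\dots,k+1$ bounded by $1/2$. Let $u(x)=\sum_{0\le i<\lfloor L\rfloor}\omega_i\phi(x-i)$ with independent fair bits $\omega_i$. Then $u\in U_L$. With $A=\|\phi\|_1$, Lemma 5 shows that each bump contributes Bayes risk at least $e^{-A/4}A/4$. So $\rho$ is bounded away from zero.

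Since $\rho$ is bounded above, Propositions 9 and 8 give, under their respective hypotheses,
$$B_\sigma^*/\psi_\sigma\ge\rho(L)-KL^{-\beta/8},\tag{12}$$
$$R_\sigma(\hat f_{k,\ell})/\psi_\sigma\le\rho(L)+K/L.\tag{13}$$

**Proof of Theorem 2.** Take $n$ as in Section 2, and take $\ell$ and $L=L_\sigma$ as in Proposition 8. Then $L_\sigma\asymp|\log\sigma|^{1/(7(\alpha+1))}$. For small $\sigma$ we have $\sigma\le e^{-n^7}\le e^{-L_\sigma}$, so (12) and (13) both apply.

For small $\sigma$ we also have $k\le n$ and $\sigma\le\ell\le1$. Thus $\hat f_{k,\ell}$ is one of the $O(n^8)$ candidates in Step 4. Lemma 4 gives
$$R_\sigma(\hat f)^{1/2}\le R_\sigma(\hat f_{k,\ell})^{1/2}+Kn\sigma .$$
Since $n\sigma/\sqrt{\psi_\sigma}\le Kn\sigma^{1/(\alpha+1)}\le K/L_\sigma$, we conclude that
$$\rho(L_\sigma)-KL_\sigma^{-\beta/8}\le\frac{B^*_\sigma}{\psi_\sigma}\le\frac{R^*_\sigma}{\psi_\sigma}\le\frac{R_\sigma(\hat f)}{\psi_\sigma}\le\rho(L_\sigma)+\frac K{L_\sigma}.\tag{14}$$
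As $\rho$ is bounded away from zero, $R_\sigma(\hat f)/R^*_\sigma\le1+KL_\sigma^{-\beta/8}$. ∎

**Proof of Theorem 1.** Put $\kappa_\alpha=\limsup_{L\to\infty}\rho(L)\in(0,\infty)$. It does not depend on $C$. In (12), let $\sigma\to0$ with $L$ fixed, and then let $L\to\infty$. This gives $\liminf B^*_\sigma/\psi_\sigma\ge\kappa_\alpha$. By (14), $\limsup R^*_\sigma/\psi_\sigma\le\kappa_\alpha$. Hence
$$\lim_{\sigma\to0}B^*_\sigma/\psi_\sigma=\lim_{\sigma\to0}R^*_\sigma/\psi_\sigma=\kappa_\alpha.\tag{15}$$
Now (12) gives $\rho(L)\le\kappa_\alpha+KL^{-\beta/8}$.

For the reverse inequality, take $C=1$, fix a large $L$, and set $n=\lceil L^{\alpha+1}\rceil+2$. Let $\ell\to0$ through dyadic values, with $\sigma^2=(1-2/n)(\ell/L)^{\alpha+1}$. Then (6) holds, and the length in Proposition 8 is exactly $L$. So (13) and (15) give $\kappa_\alpha\le\rho(L)+K/L$. ∎

**Proof of Theorem 3.** By (15), there are priors on the class with Bayes risk $B=(\kappa_\alpha+o(1))\psi_\sigma$. Expectations below include the prior.

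Let $p(x,y)$ be the posterior probability that $f(x,y)=1$, and let $q=\min(p,1-p)$. Then $B=\mathbb E\int q(1-q)$. A binary estimator errs at $(x,y)$ with posterior probability at least $q(x,y)$. Therefore
$$R_\sigma(\tilde f)\ge\mathbb E\int q=B+\mathbb E\int q^2.\tag{16}$$

Let $\tilde h$ be the estimator in (4), and let
$$E=\{(x,y)\in[0,1]^2:|y-\tilde h(x)|\le t\psi_\sigma\}.$$
Since $f_{\tilde h}$ is binary and $E$ is determined by the data,
$$\mathbb E\int_{E^c}q\le\mathbb E\int_{E^c}|f_{\tilde h}-f_h|\le\int_0^1\mathbb E\big(|\tilde h-h|-t\psi_\sigma\big)_+dx\le\frac{K\psi_\sigma}t .$$
Fix $t$ with $K/t\le\kappa_\alpha/4$. Since $\mathbb E\int q\ge B$, we get $\mathbb E\int_Eq\ge\kappa_\alpha\psi_\sigma/2$ for small $\sigma$. The area of $E$ is at most $2t\psi_\sigma$, so Cauchy–Schwarz gives
$$\mathbb E\int q^2\ge\frac{\kappa_\alpha^2}{8t}\,\psi_\sigma .$$
Insert this in (16) and use $R_\sigma(\hat f)=(\kappa_\alpha+o(1))\psi_\sigma$. The theorem follows with $\gamma=\kappa_\alpha/(16t)$. ∎
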